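\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\p}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\e}{\mathbf e}
\newcommand{\g}{\mathfrak g}
\newcommand{\hor}{\mathfrak v_1}
\newcommand{\X}{\mathcal X}
\newcommand{\K}{\mathcal K}
\newcommand{\rep}{\rightsquigarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\GHto}{\xrightarrow{\mathrm{GH}}}
\DeclareMathOperator{\dist}{dist}

\title[A short proof of the shape theorem on groups]{A short proof of the shape theorem for subadditive processes on groups of polynomial growth}
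\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Subadditive cocycles, shape theorem, groups of polynomial growth, Carnot--Carath\'eodory distance, first-passage percolation}

\begin{document}

\begin{abstract}
We give a short proof of the shape theorem of Coletti and de Lima for stationary ergodic subadditive cocycles on groups of polynomial growth, under their hypotheses and with all their conclusions. The rescaled passage costs form a relatively compact sequence of functions on the asymptotic cone. Using Birkhoff's theorem for a single transformation, we show that a closed property which almost surely holds for all subsequential limits also holds for all their translates. The limits therefore need to be examined only at the identity. There Kingman's theorem gives their values in horizontal directions, and asymptotic innerness gives midpoints. These properties characterize a Carnot--Carath\'eodory distance. One argument covers both nilpotent and virtually nilpotent groups.
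\end{abstract}

\maketitle

\section{Introduction}

Let an infection spread from the identity of a Cayley graph through a stationary random medium. The time it takes to pass from one vertex to another satisfies the triangle inequality, so Kingman's theorem \cite{Kingman} gives an asymptotic speed along the powers of any group element. On $\mathbb Z^d$ these rays are dense after rescaling, and a continuity estimate turns the speeds into a limiting shape. In a nonabelian nilpotent group the rays see only the horizontal directions of the asymptotic cone. Other points are reached by turning. One must then control the process from starting points that move with the scale, and show that turning produces no unexpected shortcuts.

For word metrics the limit was identified by Pansu \cite{Pansu83}; see also Breuillard \cite{Breuillard}. Boivin \cite{Boivin} and Bj\"orklund \cite{Bjorklund} treated stationary ergodic models on $\mathbb Z^d$. On virtually nilpotent groups, Benjamini and Tessera \cite{BT} proved a shape theorem for independent edge weights by means of concentration inequalities. Cantrell and Furman \cite{CF} considered ergodic inner cocycles that are uniformly bi-Lipschitz to the word metric, and their proof rests on an ergodic theorem along polygonal paths. Dirr, Dragoni, Mannucci and Marchi \cite{DDMM} also use polygonal approximation, for a related homogenization problem on Carnot groups.

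Coletti and de Lima \cite{CdL} replaced the bi-Lipschitz bounds by a tail estimate and an eventual lower bound, and they weakened innerness. Their proof has the following steps. A norm is built by minimizing the mean cost over fibers of the abelianization. The pointwise ergodic theorem on word balls makes Kingman's limit uniform in the starting point. Horizontal curves are approximated by products of powers in two different ways, and nearly optimal chains are shown to converge to horizontal curves. The resulting estimate from the identity is extended to pairs of points. Finally, the lower bound is proved again for chains that leave the nilpotent subgroup.

We prove the same theorems without these steps, by passing to a subsequential limit of the whole rescaled distance at the outset. The main point is Lemma~\ref{lem:move}: a closed property of such limits can be moved from the identity to every point of the cone. Its conclusion has the same form as its hypothesis, so it suffices to move along one horizontal segment and then repeat. For one segment, Birkhoff's theorem is enough. After this lemma we need to locate only one vertex on a nearly optimal chain, and it does not matter in which coset that vertex lies.

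Several ideas are borrowed. Lemma~\ref{lem:move} is an ergodic analogue of Preiss's principle that translates of tangent measures are tangent measures \cite{Preiss}, and of its metric version by Le Donne \cite{LeDonne}. The averaging step in its proof is that of Maker's ergodic theorem \cite{Maker}. Extracting a limit before identifying it, and moving a base point with an ergodic theorem, are familiar in stochastic homogenization \cite{DM,AS}. Proposition~\ref{prop:rigid} combines Menger's construction of geodesics with differentiation along horizontal curves; compare \cite{EP}. The use of Kingman's theorem along powers is common to \cite{CF,CdL}. The net argument in Lemma~\ref{lem:upper}, the invariance of the directional limit, and the comparison of ergodic components are adapted from \cite{CdL}, and we prove them in full.

\subsection*{Basic setting and main results}

Let $\Gamma$ be an infinite group of polynomial growth with a finite symmetric generating set $S$. Write $\|x\|_S$ for word length, $d_S(x,y)=\|yx^{-1}\|_S$ for the word metric, and $B_S(e,r)$ for its balls. The growth degree $D\ge1$ satisfies $|B_S(e,r)|\asymp r^D$. Let $\Gamma$ act ergodically on a probability space $(\Omega,\p)$, preserving $\p$. A \emph{subadditive cocycle} is a measurable map $c:\Gamma\times\Omega\to[0,\infty)$ such that, almost surely,
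\[
 c(e,\omega)=0,\qquad c(xy,\omega)\le c(y,\omega)+c(x,y\omega)\qquad(x,y\in\Gamma).
\]
We often omit $\omega$. The cost $d_\omega(x,y)=c(yx^{-1},x\omega)$ is a \emph{directed pseudometric}: it is nonnegative, vanishes on the diagonal and satisfies the triangle inequality. Moreover $d_{z\omega}(x,y)=d_\omega(xz,yz)$. The set reached by time $n$ is $A_\omega(n)=\{x:c(x,\omega)\le n\}$.

The hypotheses of \cite{CdL} are as follows.
\begin{itemize}[leftmargin=3.2em,itemsep=3pt]
\item[(i)] There are $\beta>0$ and a nonincreasing $\psi:(0,\infty)\to[0,1]$ with $\int_1^\infty t^{D-1}\psi(t)\,dt<\infty$ such that $\p(c(x)\ge t)\le\psi(t)$ whenever $x\in\Gamma$ and $t>\beta\|x\|_S$.
\item[(ii)] There is $b>0$ such that, almost surely, $c(x)\ge b\|x\|_S$ for all but finitely many $x$.
\item[(ii$^{\rm ab}$)] There is $b>0$ such that $\E[c(x)]\ge b\|x\|_S$ for all $x$.
\item[(iii)] (\emph{Asymptotic innerness}.) Almost surely, for each $R\in\N$ there are numbers $\eps_n\to0$ such that, for large $n$, every $x\in B_S(e,Rn)$ is the end of a chain $e=v_0,\dots,v_k=x$ with
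\[
 \max_j d_S(v_{j-1},v_j)\le\eps_nn,\qquad \sum_j d_\omega(v_{j-1},v_j)\le c(x)+\eps_nn .
\]
\end{itemize}
Note that (i) makes each $c(x)$ integrable.

By Gromov's theorem \cite{Gromov}, $\Gamma$ has a torsion-free nilpotent normal subgroup $N$ of finite index. Fix coset representatives, with $e$ representing $N$, and put $\pi_N(x)=z^{-1}x$, where $z$ represents $xN$. Then $d_S(x,\pi_N(x))$ is bounded. In Section~\ref{sec:prelim} we recall the Carnot group $G_\infty$ of $N$, with identity $\e$ and horizontal layer $\hor$, together with the projection $\alpha:N\to\hor$ and the rescalings $q_n:N\to G_\infty$. Put $Q_n=q_n\circ\pi_N$.

A \emph{norm} on $\hor$ is a subadditive, positively homogeneous function that is positive away from $0$; it need not be symmetric. Each norm $\phi$ defines a Carnot--Carath\'eodory distance $d_\phi$. Let $d_\infty$ be the distance defined by a fixed symmetric norm, and let $d_H$ be its Hausdorff distance. All the distances $d_\phi$ are bi-Lipschitz equivalent, so no statement below depends on this choice.

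For a directed pseudometric $d$, put $d^{\rm s}(x,y)=\max\{d(x,y),d(y,x)\}$ and identify points at $d^{\rm s}$-distance zero. Following \cite{CdL}, we write $(X_n,d_n,o_n)\GHto(Y,d,o)$ when the symmetrized spaces are proper and the following holds for all $0<\eta<R$ and all large $n$. There is a map $f$ from the closed $d_n^{\rm s}$-ball of radius $R$ about $o_n$ into $Y$ such that $f(o_n)=o$ and $|d_n(x,y)-d(f(x),f(y))|\le\eta$ for all $x,y$, and every point of the closed $d^{\rm s}$-ball of radius $R-\eta$ about $o$ lies within $d^{\rm s}$-distance $\eta$ of the image.

\begin{theorem}[Torsion-free nilpotent groups {\cite[Theorem~1.1]{CdL}}]\label{thm:nil}
Let $\Gamma=N$ be torsion-free nilpotent, and assume \textup{(i)}. Assume also \textup{(ii$^{\rm ab}$)} if $\Gamma$ is abelian, and \textup{(ii)} and \textup{(iii)} if it is not. Then there is a deterministic norm $\phi$ on $\hor$ with $\phi(\alpha(x))=\lim_n\E[c(x^n)]/n$ for all $x\in\Gamma$ such that, almost surely,
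\begin{gather}
 \sup_{x,y\in B_S(e,Rn)}\Bigl|\tfrac1n d_\omega(x,y)-d_\phi(Q_n(x),Q_n(y))\Bigr|\longrightarrow0\quad\text{for every }R>0,\label{eq:two}\\
 d_H\bigl(Q_n(A_\omega(n)),\{g:d_\phi(\e,g)\le1\}\bigr)\longrightarrow0,\label{eq:ball}\\
 (\Gamma,\tfrac1n d_\omega,e)\GHto(G_\infty,d_\phi,\e).\label{eq:GH}
\end{gather}
The distance $d_\phi$ is homogeneous and bi-Lipschitz equivalent to $d_\infty$.
\end{theorem}

In general the action of $N$ has finitely many ergodic components $B$ (Lemma~\ref{lem:comp}). We write $\p_B$ and $\E_B$ for conditioning on $B$.

\begin{theorem}[Groups of polynomial growth {\cite[Theorem~1.2]{CdL}}]\label{thm:poly}
Assume \textup{(i)} and one of the following.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every component $B$, the restriction of $c$ to $N$ satisfies, under $\p_B$ and for a word metric of $N$, condition \textup{(ii$^{\rm ab}$)} if $N$ is abelian, and conditions \textup{(ii)} and \textup{(iii)} if it is not.
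\item The cocycle satisfies \textup{(ii)} and \textup{(iii)} on $\Gamma$.
\end{enumerate}
Then for each $B$ there is a deterministic norm $\phi_B$ on $\hor$ with
\begin{equation}\label{eq:phi}
 \phi_B(\alpha(x))=\lim_{n\to\infty}\frac{\E_B[c(x^n)]}n\qquad(x\in N),
\end{equation}
such that \eqref{eq:two}--\eqref{eq:GH} hold $\p_B$-almost surely with $\phi=\phi_B$. The distances $d_{\phi_B}$ are homogeneous and bi-Lipschitz equivalent to $d_\infty$, and the pointed spaces $(G_\infty,d_{\phi_B},\e)$ are all isometric.
\end{theorem}

Theorem~\ref{thm:nil} is the case $N=\Gamma$ of Theorem~\ref{thm:poly}(a), so we prove Theorem~\ref{thm:poly} directly.

\subsection*{Organization of the paper}

Section~\ref{sec:prelim} states the classical facts about nilpotent groups that we use and characterizes Carnot--Carath\'eodory distances. In Section~\ref{sec:shape} we construct the subsequential limits, move their base point, identify them, and deduce the theorems. That section ends with the case of first-passage percolation.

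\section{Preliminaries}\label{sec:prelim}

\subsection{Rescaling and the asymptotic cone}

The group $N$ is a cocompact lattice in a simply connected nilpotent Lie group $G$, its Mal'cev completion, and automorphisms of $N$ extend to $G$ \cite[Chapter~II]{Rag}. Let $\g=\g^1\supset\g^2\supset\cdots$ be the lower central series of the Lie algebra of $G$. The graded Lie algebra $\g_\infty=\bigoplus_i\mathfrak v_i$, where $\mathfrak v_i=\g^i/\g^{i+1}$, is generated by $\hor$. Its simply connected group is $G_\infty$, and $\exp(\hor)$ generates $G_\infty$. The dilation $\delta_t$ multiplies $\mathfrak v_i$ by $t^i$ and defines an automorphism of $G_\infty$.

Identify $\g$ with $\g_\infty$ as vector spaces by choosing a complement of $\g^{i+1}$ in each $\g^i$. Below, $\log$ is the logarithm of $G$ and $\exp$ is the exponential of $G_\infty$. Define homeomorphisms $q_n:G\to G_\infty$ by
\[
 q_n(x)=\exp(\delta_{1/n}\log x),
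\]
and let $\alpha(x)$ be the $\hor$-component of $\log x$. The set $\alpha(N)$ is a lattice in $\hor$, so the vectors $t\alpha(x)$, with $x\in N$ and $t\in\mathbb Q\cap[0,1]$, are dense in $\hor$.

An absolutely continuous curve $\zeta:[0,1]\to G_\infty$ is \emph{horizontal} if its velocity $v(t)=\zeta'(t)\zeta(t)^{-1}$ lies in $\hor$ for almost every $t$. For a norm $\phi$, the distance $d_\phi(g,h)$ is the infimum of $\int_0^1\phi(v(t))\,dt$ over horizontal curves from $g$ to $h$. It is right-invariant, it is multiplied by $t$ under $\delta_t$, and it is bi-Lipschitz equivalent to $d_\infty$. The metric $d_\infty$ is proper and induces the usual topology. Put $|g|=d_\infty(\e,g)$.

We use three classical facts.
\begin{enumerate}[label=(F\arabic*),itemsep=3pt]
\item The products $g*_nh=q_n\bigl(q_n^{-1}(g)\,q_n^{-1}(h)\bigr)$ converge to $gh$, locally uniformly on $G_\infty\times G_\infty$. This follows from the Baker--Campbell--Hausdorff formula; see \cite[Section~2.1]{CF}.
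\item There is $C\ge1$ such that $C^{-1}|q_1(x)|-C\le\|x\|_S\le C|q_1(x)|+C$ for all $x\in N$. This is Guivarc'h's estimate \cite{Guivarch}; see \cite[Section~2]{Breuillard}. Here we also use that $\|\cdot\|_S$ is comparable on $N$ to any word length of $N$.
\item Every $d_\infty$-Lipschitz curve is horizontal, and every horizontal curve satisfies, for almost every $t$,
\[
 d_\infty\bigl(\zeta(t+s),\exp(sv(t))\zeta(t)\bigr)=o(s)\qquad(s\downarrow0).
\]
See \cite[Section~4]{Pansu89}. The estimate holds at each Lebesgue point of $v$, because the velocity of $u\mapsto\delta_{1/s}(\zeta(t+su)\zeta(t)^{-1})$ then tends to the constant $v(t)$ in $L^1[0,1]$.
\end{enumerate}

For $x_n\in\Gamma$ we write $x_n\rep g$ when $Q_n(x_n)\to g$. Here and below, the scale $n$ may run through any infinite subset of $\N$. A constant sequence satisfies $x_n\rep\e$.

\begin{lemma}\label{lem:cone}
\begin{enumerate}[label=\textup{(\alph*)}]
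\item If $x_n,y_n\in N$, $x_n\rep g$ and $y_n\rep h$, then $x_ny_n\rep gh$ and $x_n^{-1}\rep g^{-1}$. For $x\in N$ and $t\ge0$ we have $x^{\lfloor tn\rfloor}\rep\exp(t\alpha(x))$.
\item For $x_n\in\Gamma$, the sequence $Q_n(x_n)$ is bounded if and only if $\|x_n\|_S=O(n)$. If $x_n\rep g$ and $y_n\rep h$, then every limit point of $d_S(x_n,y_n)/n$ lies between $C^{-1}d_\infty(g,h)$ and $Cd_\infty(g,h)$.
\item There are maps $p_n:G_\infty\to N$, sending bounded sets to finite sets, such that $q_n(p_n(g))\to g$ locally uniformly.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from (F1) and $\log(x^k)=k\log x$. In (b), applying $\pi_N$ changes word distances by a bounded amount, so we may assume $x_n,y_n\in N$. Apply (F2) to $x_n$ and to $y_nx_n^{-1}\rep hg^{-1}$, using $|q_1(x)|=n|q_n(x)|$. For (c), take a compact $K\subset G$ such that $Ky$ meets $N$ for every $y\in G$, and choose $p_n(g)\in N\cap Kq_n^{-1}(g)$. Bounded sets have finite images because $N$ is discrete. Since $q_n(p_n(g))\in q_n(K)*_ng$ and $q_n(K)$ shrinks to $\e$, (F1) gives the convergence.
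\end{proof}

\subsection{Recognizing the limit distance}

A point $m$ is a \emph{midpoint} from $g$ to $h$ for a function $\Delta$ if both $\Delta(g,m)$ and $\Delta(m,h)$ are at most $\Delta(g,h)/2$.

\begin{proposition}\label{prop:rigid}
Let $\Delta$ be a directed pseudometric on $G_\infty$ with $a\,d_\infty\le\Delta\le A\,d_\infty$ for some $a,A>0$. Suppose that every ordered pair has a midpoint and that, for a positively homogeneous function $\phi$,
\begin{equation}\label{eq:hor}
 \Delta(g,\exp(v)g)=\phi(v)\qquad(g\in G_\infty,\ v\in\hor).
\end{equation}
Then $\phi$ is a norm and $\Delta=d_\phi$.
\end{proposition}

\begin{proof}
The upper bound makes $\Delta$ continuous, and the lower bound makes $\phi$ positive away from $0$. By \eqref{eq:hor} and the triangle inequality, the $\Delta$-distance from $\e$ to $(\exp(v/k)\exp(w/k))^k$ is at most $\phi(v)+\phi(w)$. These points tend to $\exp(v+w)$ by the Lie product formula. Hence $\phi$ is subadditive.

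Let $\zeta$ be a horizontal curve with velocity $v$. By (F3), \eqref{eq:hor} and the upper bound,
\begin{equation}\label{eq:speed}
 \Delta(\zeta(t),\zeta(t+s))=s\,\phi(v(t))+o(s)\qquad(s\downarrow0)
\end{equation}
for almost every $t$. The function $t\mapsto\Delta(\zeta(0),\zeta(t))$ is absolutely continuous, again by the upper bound. By \eqref{eq:speed} its derivative is at most $\phi(v(t))$ almost everywhere. Integrating gives $\Delta\le d_\phi$.

Conversely, fix $g$ and $h$. Repeated choice of midpoints defines $\zeta$ on the dyadic points of $[0,1]$, with $\zeta(0)=g$, $\zeta(1)=h$ and
\[
 \Delta(\zeta(t),\zeta(t+s))\le s\,\Delta(g,h)\qquad(s\ge0).
\]
By the lower bound, $\zeta$ is $d_\infty$-Lipschitz. It therefore extends to a horizontal curve satisfying the same inequality. Now \eqref{eq:speed} gives $\phi(v(t))\le\Delta(g,h)$ almost everywhere, so $d_\phi(g,h)\le\Delta(g,h)$.
\end{proof}

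\subsection{Ergodic components of the subgroup}

\begin{lemma}\label{lem:comp}
Up to null sets, $\Omega$ is a finite union of disjoint $N$-invariant events of positive probability on each of which $N$ acts ergodically. The group $\Gamma$ permutes them transitively.
\end{lemma}

\begin{proof}
An $N$-invariant event of positive probability has at most $[\Gamma:N]$ translates, and by ergodicity they cover $\Omega$ up to a null set. Its probability is thus at least $1/[\Gamma:N]$. So the $N$-invariant $\sigma$-algebra is generated by finitely many atoms. They are permuted because $N$ is normal, and transitively because $\Gamma$ acts ergodically.
\end{proof}

\section{The Limiting Shape}\label{sec:shape}

Assume the hypotheses of Theorem~\ref{thm:poly} and fix a component $B$. From now on, ``almost surely'' refers to the $N$-invariant measure $\p_B$. Events of full $\p$-measure also have full $\p_B$-measure.

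\subsection{Subsequential limits of the rescaled costs}

\begin{lemma}\label{lem:upper}
Almost surely, for every $R>0$,
\[
 d_\omega(x,y)\le\beta\,d_S(x,y)+o(n)\qquad\text{uniformly in }x,y\in B_S(e,Rn).
\]
\end{lemma}

\begin{proof}
We work under $\p$. Fix a rational $\eps\in(0,1)$. For $r=2^k$, let $W$ be a maximal $\eps r$-separated subset of $B_S(e,r)$. Since $|B_S(e,r)|\asymp r^D$, the size of $W$ is bounded independently of $k$. Consider the $O(r^D)$ inequalities
\[
 d_\omega(w,y)\le\beta d_S(w,y)+\eps r,\qquad d_\omega(y,w)\le\beta d_S(w,y)+\eps r
 \qquad(w\in W,\ y\in B_S(e,r)).
\]
By (i) and stationarity, each fails with probability at most $\psi(\eps r)$. As $\psi$ is nonincreasing, the integral condition gives $\sum_k2^{kD}\psi(\eps2^k)<\infty$. By Borel--Cantelli, almost surely all the inequalities hold for large $k$. Given $x,y\in B_S(e,r)$, pass through a point $w\in W$ with $d_S(x,w)\le\eps r$ to obtain
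\[
 d_\omega(x,y)\le\beta d_S(x,y)+2(\beta+1)\eps r .
\]
Choose $r\in[Rn,2Rn)$, and let $n\to\infty$ and then $\eps\downarrow0$.
\end{proof}

Let $\X$ be the space of locally bounded real functions on $G_\infty\times G_\infty$. Locally uniform convergence in $\X$ is given by the metric
\[
 \dist(F,F')=\sum_{j\ge1}2^{-j}\min\Bigl\{1,\sup_{|g|,|h|\le j}|F(g,h)-F'(g,h)|\Bigr\}.
\]
For $k\in G_\infty$, define the \emph{translate} $F^k(g,h)=F(gk,hk)$. The map $F\mapsto F^k$ is continuous, and $(F^k)^{k'}=F^{k'k}$. If $F$ is continuous, then so is $k\mapsto F^k$. Put
\[
 \Delta_n^\omega(g,h)=\tfrac1n\,d_\omega(p_n(g),p_n(h)).
\]
A subsequential limit of $(\Delta_n^\omega)_n$ in $\X$ is called a \emph{blow-down} of $\omega$. Since $p_n$ takes finitely many values on bounded sets, $\Delta_n^\omega$ depends continuously on the countable array $(d_\omega(x,y))_{x,y}$ in the product topology. Hence continuous functions of $\Delta_n^\omega$ are random variables.

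\begin{lemma}\label{lem:compact}
Let $\omega$ satisfy Lemma~\ref{lem:upper}, and put $A=\beta C$. Every subsequence of $(\Delta_n^\omega)$ has a convergent subsequence. If $\Delta_n^\omega\to\Delta$ along some sequence of scales, then $\Delta$ is a directed pseudometric with $\Delta\le A\,d_\infty$. Along those scales,
\begin{align}
 \tfrac1n\,d_\omega(x_n,y_n)&\longrightarrow\Delta(g,h)&&\text{if }x_n,y_n\in\Gamma,\ x_n\rep g,\ y_n\rep h,\label{eq:read}\\
 \Delta_n^{z_n\omega}&\longrightarrow\Delta^k&&\text{if }z_n\in N,\ z_n\rep k.\label{eq:shift}
\end{align}
\end{lemma}

\begin{proof}
If $x_n\rep g$ and $y_n\rep h$, Lemmas~\ref{lem:cone}(b) and~\ref{lem:upper} give $\limsup d_\omega(x_n,y_n)/n\le A\,d_\infty(g,h)$. If also $x_n'\rep g'$ and $y_n'\rep h'$, this bound and the triangle inequality give
\begin{equation}\label{eq:equi}
 \limsup\tfrac1n\bigl|d_\omega(x_n,y_n)-d_\omega(x_n',y_n')\bigr|\le A\bigl(d_\infty(g,g')+d_\infty(h,h')\bigr).
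\end{equation}
By a diagonal argument, any sequence of scales has a subsequence along which $\Delta_n^\omega$ converges on a countable dense set of pairs. Consider any sequence of scales with this property. By \eqref{eq:equi}, the limit extends to a Lipschitz function $\Delta$. Letting $(g',h')$ approach $(g,h)$ within the dense set in \eqref{eq:equi} proves \eqref{eq:read}. In particular, $\Delta$ is a directed pseudometric bounded by $A\,d_\infty$.

Now let $z_n\in N$, $z_n\rep k$, $g_n\to g$ and $h_n\to h$. By Lemma~\ref{lem:cone} and \eqref{eq:read},
\[
 \Delta_n^{z_n\omega}(g_n,h_n)=\tfrac1n\,d_\omega\bigl(p_n(g_n)z_n,\,p_n(h_n)z_n\bigr)\longrightarrow\Delta(gk,hk).
\]
The same holds along every further subsequence, and $\Delta^k$ is continuous, so the convergence is locally uniform. This is \eqref{eq:shift}. The case $z_n=e$ shows that $\Delta_n^\omega\to\Delta$ in $\X$.
\end{proof}

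\subsection{Moving the base point}

Call a closed set $\K\subset\X$ \emph{attracting} if, almost surely, it contains every blow-down of $\omega$. By Lemma~\ref{lem:compact}, this implies $\dist(\Delta_n^\omega,\K)\to0$ almost surely.

\begin{lemma}\label{lem:move}
If $\K$ is attracting, then almost surely $\Delta^k\in\K$ for every blow-down $\Delta$ and every $k\in G_\infty$.
\end{lemma}

\begin{proof}
Fix $x\in N$. The functions $f_m(\omega)=\sup_{n\ge m}\dist(\Delta_n^\omega,\K)$ are bounded by $1$ and decrease to $0$ almost surely. Let $\mathcal I$ be the $\sigma$-algebra of $x$-invariant events. Birkhoff's theorem gives, almost surely for every $m$,
\[
 \limsup_{n\to\infty}\frac1n\sum_{j=0}^{n-1}\dist\bigl(\Delta_n^{x^j\omega},\K\bigr)
 \le\lim_{n\to\infty}\frac1n\sum_{j=0}^{n-1}f_m(x^j\omega)=\E_B[f_m\mid\mathcal I].
\]
The right side tends to $0$ almost surely as $m\to\infty$. Writing the average as an integral, we obtain, almost surely,
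\[
 \int_0^1\dist\bigl(\Delta_n^{x^{\lfloor tn\rfloor}\omega},\K\bigr)\,dt\longrightarrow0 .
\]
Fix such an $\omega$ that also satisfies Lemma~\ref{lem:upper}, and let $\Delta$ be any of its blow-downs. Along the scales defining $\Delta$, the integrand tends to $\dist(\Delta^{\exp(t\alpha(x))},\K)$ for each $t$, by \eqref{eq:shift} and Lemma~\ref{lem:cone}(a). This limit is continuous in $t$, and its integral vanishes by bounded convergence. So it is zero for every $t\in[0,1]$.

We have shown that, whenever $\K$ is attracting, so is the closed set $\{F:F^k\in\K\}$ for each $k=\exp(t\alpha(x))$ with $x\in N$ and $t\in[0,1]$. By iteration, the same holds when $k$ is a finite product of such elements. For rational $t$, these products form a countable dense subset of $G_\infty$. Intersect the corresponding events, and use the continuity of $k\mapsto\Delta^k$.
\end{proof}

\subsection{Identification of the blow-downs}

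We now verify the hypotheses of Proposition~\ref{prop:rigid}. Each one is checked at the identity and then moved by Lemma~\ref{lem:move}.

\begin{lemma}[Horizontal values]\label{lem:hor}
There is a deterministic, continuous, positively homogeneous function $\phi_B$ on $\hor$ satisfying \eqref{eq:phi} such that, almost surely, every blow-down satisfies \eqref{eq:hor} with $\phi=\phi_B$.
\end{lemma}

\begin{proof}
Let $x\in N$. By Kingman's theorem, $c(x^n,\omega)/n$ converges almost surely and in $L^1$ to some $\lambda_x(\omega)$. Let $\Delta$ be a blow-down of $\omega$, and let $z\in N$ and $t\ge0$. We have $z\rep\e$ and $x^{\lfloor tn\rfloor}z\rep\exp(t\alpha(x))$, while $d_\omega(z,x^{\lfloor tn\rfloor}z)=c(x^{\lfloor tn\rfloor},z\omega)$. Thus \eqref{eq:read} gives, almost surely for all such $\Delta$, $x$, $z$ and $t$,
\[
 \Delta\bigl(\e,\exp(t\alpha(x))\bigr)=t\,\lambda_x(z\omega).
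\]
Blow-downs exist and the left side does not involve $z$, so $\lambda_x$ is $N$-invariant. By ergodicity on $B$ it is the constant $\lim_n\E_B[c(x^n)]/n$.

The vectors $t\alpha(x)$ are dense in $\hor$, and blow-downs are continuous. Hence $v\mapsto\Delta(\e,\exp v)$ is the same function $\phi_B$ for almost every $\omega$ and all its blow-downs. This function is continuous and positively homogeneous, and it satisfies \eqref{eq:phi}. The closed set
\[
 \{F\in\X:F(\e,\exp v)=\phi_B(v)\text{ for all }v\in\hor\}
\]
is therefore attracting, and Lemma~\ref{lem:move} gives \eqref{eq:hor}.
\end{proof}

\begin{lemma}[Lower bound and midpoints]\label{lem:mid}
There is $a>0$ such that, almost surely, every blow-down $\Delta$ satisfies $\Delta\ge a\,d_\infty$ and has a midpoint for every ordered pair.
\end{lemma}

\begin{proof}
Word lengths of $N$ are comparable to $\|\cdot\|_S$. After adjusting constants, we may therefore use $\|\cdot\|_S$ in alternative (a) as well. Let $b$ be the constant in the lower bound that is assumed, and put $a=b/C$.

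Suppose first that $N$ is abelian and (a) holds. By \eqref{eq:phi}, (ii$^{\rm ab}$) and Lemma~\ref{lem:cone}, the inequality $\phi_B(v)\ge a|\exp v|$ holds on $\alpha(N)$. It extends to $\hor$ by homogeneity and continuity. Every pair in $G_\infty$ has the form $(g,\exp(v)g)$. So Lemma~\ref{lem:hor} gives the lower bound, and shows that $\exp(v/2)g$ is a midpoint.

In the remaining cases, (ii) and (iii) hold almost surely on a group $H$ equal to $N$ or to $\Gamma$. Fix $g\in G_\infty$, work along the scales defining a blow-down $\Delta$, and put $x_n=p_n(g)\in H$. Then $c(x_n)/n\to\Delta(\e,g)$ by \eqref{eq:read}. By (ii) and Lemma~\ref{lem:cone}(b),
\[
 \Delta(\e,g)\ge a|g| .
\]

We next find a midpoint from $\e$ to $g$. We may assume $g\ne\e$, so that $c(x_n)>0$ for large $n$. Take a chain in $H$ from $e$ to $x_n$ as in (iii). Let $u_n$ be its last vertex with accumulated cost at most $c(x_n)/2$. The total cost is at least $c(x_n)$, so $u_n$ has a successor $u_n'$. By (iii) and the triangle inequality,
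\[
 d_\omega(e,u_n)\le\tfrac12c(x_n),\qquad d_\omega(u_n',x_n)\le\tfrac12c(x_n)+o(n),\qquad d_S(u_n,u_n')=o(n).
\]
The first bound and (ii) give $\|u_n\|_S=O(n)$. By the third bound and Lemma~\ref{lem:cone}(b), along a further subsequence $u_n\rep m$ and $u_n'\rep m$ for the same point $m$. By \eqref{eq:read}, $m$ is a midpoint from $\e$ to $g$.

Let $\K$ be the set of continuous $F\in\X$ such that, for every $g$, we have $F(\e,g)\ge a|g|$ and there is a midpoint for $F$ from $\e$ to $g$. This set is closed. Indeed, suppose that $F_j\in\K$ and $F_j\to F$. Midpoints $m_j$ for $F_j$ from $\e$ to $g$ satisfy $a|m_j|\le F_j(\e,g)/2$, so they are bounded, and any limit point is a midpoint for $F$. Thus $\K$ is attracting, and Lemma~\ref{lem:move} gives $\Delta^k\in\K$ for all $k$. This is the assertion for all pairs $(k,gk)$.
\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorems~\ref{thm:nil} and~\ref{thm:poly}]
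Write $\phi=\phi_B$. By Lemmas~\ref{lem:compact}, \ref{lem:hor} and~\ref{lem:mid}, Proposition~\ref{prop:rigid} applies almost surely to every blow-down. Hence $\phi$ is a norm and $d_\phi$ is the only blow-down. By Lemma~\ref{lem:compact}, $\Delta_n^\omega\to d_\phi$ almost surely. Fix such an $\omega$ satisfying Lemma~\ref{lem:upper}.

If \eqref{eq:two} failed, we could choose $x_n,y_n\in B_S(e,Rn)$ along a subsequence for which the error stays bounded away from zero. By Lemma~\ref{lem:cone}(b) we may assume $x_n\rep g$ and $y_n\rep h$. Then both terms in \eqref{eq:two} tend to $d_\phi(g,h)$, the first by \eqref{eq:read}. This contradiction proves \eqref{eq:two}.

Apply \eqref{eq:two} to the pair $(e,x)$ at scale $n=\|x\|_S$. Together with $d_\phi\ge a\,d_\infty$ and (F2), it gives $\liminf c(x)/\|x\|_S\ge a/C$ as $\|x\|_S\to\infty$. So for each $R$ the set $\{x:c(x)\le Rn\}$ is finite and lies in a word ball of radius $O(n)$. In particular, \eqref{eq:two} applies on this set.

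Let $K_r=\{g:d_\phi(\e,g)\le r\}$. By \eqref{eq:two}, $Q_n(A_\omega(n))\subset K_{1+o(1)}$. For $r<1$ and large $n$, \eqref{eq:two} also gives $p_n(K_r)\subset A_\omega(n)$, while $Q_n\circ p_n$ tends to the identity uniformly on $K_r$. The compact sets $K_r=\delta_rK_1$ tend to $K_1$ as $r\to1$. This proves \eqref{eq:ball}.

For \eqref{eq:GH}, note that $d_\omega^{\rm s}$-balls are finite, so the symmetrized spaces are proper. Choose a representative of each class of points at $d_\omega^{\rm s}$-distance zero, with $e$ representing its own class. Let $f$ send a class to the image of its representative under $Q_n$. By \eqref{eq:two}, $f$ has distortion $o(1)$ on the $\frac1nd_\omega^{\rm s}$-ball of radius $R$. Uniformly over $g$ with $d_\phi^{\rm s}(\e,g)\le R-\eta$, the same estimate shows that $p_n(g)$ eventually lies in this ball and that $f$ sends its class to within $o(1)$ of $g$. This proves \eqref{eq:GH}.

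It remains to compare the components. For $z\in\Gamma$, conjugation by $z$ extends from $N$ to $G$. It induces a graded automorphism $\Psi$ of $\g_\infty$ with $\Psi\alpha(x)=\alpha(zxz^{-1})$ for $x\in N$. Put $y=zxz^{-1}$. Subadditivity gives
\[
 c(x^n,\omega)\le c(z,\omega)+c(y^n,z\omega)+c(z^{-1},y^nz\omega).
\]
Under $\p_B$, both $z\omega$ and $y^nz\omega$ have law $\p_{zB}$. Take expectations, divide by $n$ and use \eqref{eq:phi} to obtain $\phi_B(\alpha(x))\le\phi_{zB}(\Psi\alpha(x))$. The same argument with $z^{-1}$ gives the reverse inequality. Hence $\phi_B=\phi_{zB}\circ\Psi$ on $\hor$. The automorphism of $G_\infty$ defined by $\Psi$ thus carries horizontal curves to horizontal curves, and $\phi_B$-length to $\phi_{zB}$-length. It is a pointed isometry from $d_{\phi_B}$ to $d_{\phi_{zB}}$. By Lemma~\ref{lem:comp}, every component has the form $zB$.
\end{proof}

\begin{remark}
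The proof does not use the convergence of the rescaled word metric, only the comparison (F2). Taking $c(x)=\|x\|_S$ in Theorem~\ref{thm:poly}(b) therefore reproves Pansu's theorem \cite{Pansu83} on the asymptotic cone.
\end{remark}

\subsection{First-passage percolation}

Give the edges $\{x,sx\}$, $s\in S$, of the Cayley graph finite nonnegative weights whose law is stationary and ergodic under right translations. Let $d_\omega(x,y)$ be the infimum of the weights of paths from $x$ to $y$, and put $c(x,\omega)=d_\omega(e,x)$. We recover the theorem of \cite{CdL} for this model.

\begin{corollary}
If the passage times satisfy \textup{(i)} and \textup{(ii)}, then all conclusions of Theorem~\ref{thm:poly} hold, and the norms $\phi_B$ are symmetric.
\end{corollary}

\begin{proof}
A path from $e$ to $x$ of weight at most $c(x)+1$ is a chain satisfying (iii) with $\eps_n=1/n$. So alternative (b) applies. Since $d_\omega$ is symmetric, so is its limit $d_{\phi_B}$, and hence so is $\phi_B$ by \eqref{eq:hor}.
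\end{proof}

\end{document}
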